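\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools,enumerate,geometry,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Hy}{\mathbb H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\vs}{\varsigma}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\title[A proper isometric immersion of $\Hy^3$ into $\R^6$]
{A proper isometric immersion of hyperbolic three-space into Euclidean six-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

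\begin{abstract}
\noindent
We construct a smooth proper isometric immersion of hyperbolic space $\Hy^3$ into $\R^6$. This is the dimension predicted by a conjecture of Gromov, whose further requirements of injectivity and analyticity we do not obtain. The immersion has bounded second fundamental form, and under this condition the dimension cannot be lowered. We first show how to change the winding numbers of a rotational surface in a four-dimensional space form without changing its metric. We then give an explicit formula that lifts surfaces in a four-sphere to hyperbolic submanifolds of $\R^6$ with a translational period. Finally, we join infinitely many such lifts.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
We look for smooth maps $f\colon\Hy^3\to\R^6$ that satisfy
\begin{subequations}\label{problem}
\begin{align}
&\langle df,df\rangle=dr^2+\sinh^2\! r\,d\theta^2+\cosh^2\! r\,dx^2,\label{iso}\\
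&|f|\to\infty\quad\text{as}\quad r+|x|\to\infty,\label{proper}
\end{align}
\end{subequations}
where $(r,\theta,x)$ are cylindrical coordinates about a geodesic. Equation \eqref{iso}, a system of six equations for six unknowns, says that $f$ is an isometric immersion. Condition \eqref{proper} says that $f$ is proper.

Gromov \cite{Gr17} conjectured that $\Hy^n$ has a proper real analytic isometric embedding into $\R^{2n}$. Guimar\~aes \cite{Gu} recently proved this for $n=2$. He also constructed smooth isometric immersions $\Hy^n\to\R^{2n}$ for all $n$, but these send horospheres to bounded sets and so are not proper. We show that for $n=3$ properness can be achieved in the conjectured dimension. Our immersion is neither injective nor analytic, so the conjecture itself remains open for $n\geq3$.

Write $\R^6=\C^3$. On most of $\Hy^3$, the three components of our solution run around small circles as $r$, $\theta$, and $x$ increase, respectively. The last two circles grow exponentially with $r$, so their winding numbers have to be raised again and again. This is done in thin layers about cylinders $r=\text{const}$, alternately for $\theta$ and for $x$, and each layer uses all four coordinates left over by the other growing circle. Properness requires the $x$-circle to drift instead of closing up, also in the layers where no coordinate is free to carry the drift. We resolve this by bending the four occupied coordinates into a large sphere.

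The argument is divided into four theorems.
\begin{enumerate}[-]
\item Theorem \ref{thmA} changes the winding numbers of a surface in four dimensions.
\item Theorem \ref{thmB} fills a small, multiply covered circle by a disk. It is used at the axis $r=0$.
\item Theorem \ref{thmC} lifts surfaces in a four-sphere to solutions of \eqref{iso} that drift.
\item Theorem \ref{thmD} solves \eqref{problem}.
\end{enumerate}

\subsection{Relation to earlier work}
Blanu\v sa \cite{Bl} embedded $\Hy^2$ isometrically in $\R^6$ by means of circles of increasing frequency, and Rozendorn \cite{Ro} immersed it in $\R^5$. Henke \cite{He} immersed $\Hy^n$ in $\R^{4n-3}$. Henke and Nettekoven \cite{HN} realized $\Hy^n$ as an entire graph in $\R^{6n-6}$, which for $n=3$ is a proper embedding in $\R^{12}$. An immersion of $\Hy^2$ in $\R^4$ follows from the theorem on closed surfaces in \cite{OA}.

As for lower bounds, Cartan \cite{Ca} showed that no open subset of $\Hy^n$ immerses isometrically in $\R^{2n-2}$, and that immersions in $\R^{2n-1}$ have flat normal bundle. By a theorem of Dajczer, Onti, and Vlachos \cite{DOV}, an isometric immersion of all of $\Hy^n$ in $\R^{2n-1}$ would therefore have unbounded second fundamental form. Moore \cite{Mo} has announced that there is no such immersion at all.

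The closest work is \cite{Gu}, from which we take two ideas. One is to triple the winding number of one circle at a time, using four coordinates. The other is to build a flat model for this step by joining nearby exact solutions, and then to perturb it, using the Nash--Moser theorem with corrections that vanish to infinite order on the boundary. The reduction of the linearized problem to one scalar equation also appears there; see \cite{Gr86} for the general theory. Our exact solutions are different from those of \cite{Gu}. They come from Hopf tori \cite{Pi} and work for cones as well as cylinders, which we need at the axis.

The step that produces properness is Theorem \ref{thmC}. The submanifolds constructed there are relatives of the classical surfaces of Enneper type (see \cite{We}) and of the partial tubes of \cite{CW}, but we verify the formula directly.

\subsection{Organization of the paper}
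Section \ref{mainsec} contains the statements. Sections \ref{secA}--\ref{secD}, in this order, contain the proofs of the four theorems. The only substantial result that the proofs quote is the Nash--Moser theorem.

\subsection{Notation}
We write $\T=\R/2\pi\Z$ and $\langle\cdot,\cdot\rangle$ for the real inner product. Products of one-forms are symmetric. The group $\cK\coloneqq O(2)\times SO(2)$ acts on $\C^2$ factor by factor, and on $\C^3$ through the first two factors. Smooth means $C^\infty$, and closeness of maps on compact sets refers to the $C^\infty$ topology.

\section{Main results}\label{mainsec}
\noindent
We begin with the surfaces from which the construction is assembled.

\subsection{Rotational immersions}
For $\eps\in\R$, equip $\{v\in\C^2:|\eps v|<1\}$ with the metric
\[
\gamma_\eps\coloneqq|dv|^2+\frac{\eps^2\langle v,dv\rangle^2}{1-\eps^2|v|^2}.
\]
For $\eps\neq0$ this is a hemisphere of radius $1/|\eps|$. The dilation $v\mapsto\tau v$ pulls $\gamma_\eps$ back to $\tau^2\gamma_{\tau\eps}$.

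Let $g=E(t)\,dt^2+G(t)\,ds^2$ with $s\in\T$. Let $m_1,m_2\in\Z$, and let $\rho_1,\rho_2$ be positive functions of $t$ with $\eps^2(\rho_1^2+\rho_2^2)<1$ and
\begin{equation}\label{Ddef}
m_1^2\rho_1^2+m_2^2\rho_2^2=G,\qquad
D\coloneqq E-\rho_1'^2-\rho_2'^2-\frac{\eps^2(\rho_1\rho_1'+\rho_2\rho_2')^2}{1-\eps^2(\rho_1^2+\rho_2^2)}>0 .
\end{equation}
The map $v=(\rho_1e^{i(m_1s+\varphi_1(t))},\rho_2e^{i(m_2s+\varphi_2(t))})$ satisfies $v^*\gamma_\eps=g$ exactly when
\begin{equation}\label{phases}
(\rho_1\varphi_1',\rho_2\varphi_2')=\pm\sqrt{D/G}\;(m_2\rho_2,-m_1\rho_1).
\end{equation}
We then call $v$ a \emph{rotational immersion} of $g$ with \emph{weights} $(m_1,m_2)$ and \emph{radii} $(\rho_1,\rho_2)$. These data determine $v$ up to the sign in \eqref{phases} and two constant phases. If $m_1=0$, they determine $v$ up to $\cK$.

\subsection{Change of winding numbers}
Let $\lambda\in\R$ and let $u(s,t)\in\C^2$ be $2\pi$-periodic in $s$. We work in one of two settings, \emph{spherical} or \emph{drifting}:
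\begin{align*}
&\text{(S)}\qquad U\coloneqq u,&&\cG_\lambda(u)\coloneqq U^*\gamma_\lambda;\\
&\text{(D)}\qquad U\coloneqq u+(0,\lambda s),&&\cG_\lambda(u)\coloneqq U^*\gamma_0 .
\end{align*}
Capital letters such as $U_\pm$ always correspond to $u_\pm$ in this way. For $\mu\in\{0,1\}$, let $g_\mu\coloneqq e^{2\mu t}(ds^2+dt^2)$. We consider two pairs of rotational immersions $F_\pm$ of $g_\mu$ into $(\C^2,\gamma_0)$:
\begin{enumerate}[\upshape(a)]
\item $\mu=0$, $F_-=(e^{it},e^{is})$, and $F_+=(e^{it},\frac13e^{3is})$.
\item $\mu=1$, $F_-$ has weights $(1,2)$ and radii $e^t(\cos\beta_0,\frac12\sin\beta_0)$, and $F_+$ has weights $(0,N)$ and radii $e^t(\frac1N,\frac1N)$. Here $\beta_0\in(0,\pi/2)$, and $N\geq5$ is odd.
\end{enumerate}

\begin{theorem}[Change of winding numbers]\label{thmA}
Fix one of the two settings and one of the pairs $F_\pm$. There is a $T>0$ with the following property. Let $g=E(t)\,dt^2+G(t)\,ds^2$ be a metric on $\T\times[-1,T+1]$, and let $u_-$ and $u_+$ solve $\cG_\lambda(u_\pm)=g$ on $\T\times[-1,0]$ and $\T\times[T,T+1]$, respectively. If $(\lambda,g,u_-,u_+)$ is close enough to $(0,g_\mu,F_-,F_+)$, then there is a smooth solution of $\cG_\lambda(u)=g$ on $\T\times[-1,T+1]$ such that, to infinite order,
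\[
U=U_-\quad\text{at }t=-1,\qquad U(s,t)=\Theta\, U_+(s-\vs,t)\quad\text{at }t=T+1,
\]
for some $\vs\in\R$ and $\Theta\in O(2)\times\{1\}$. The map $u$ depends continuously on $(\lambda,g,u_-,u_+)$.
\end{theorem}
\begin{proof}
See Section \ref{secA}.
\end{proof}

\begin{theorem}[Filling a multiply covered circle]\label{thmB}
Let $\hat g=E(\phi)\,d\phi^2+\phi^2d\theta^2$ be a smooth metric near the origin of the plane, written in polar coordinates, with negative curvature at the origin. Let $\eps\in\R$ and let $N\geq5$ be odd. Then there are arbitrarily small disks $\{\phi<\phi_0\}$ that carry a smooth map $v$ with $v^*\gamma_\eps=\hat g$, such that near the boundary $v$ is rotational with weights $(0,N)$ and radii $(\phi/N,\phi/N)$. Moreover, $\sup|v|\to0$ as $\phi_0\to0$.
\end{theorem}
\begin{proof}
See Section \ref{secB}.
\end{proof}

\subsection{A lift with drift}
Let $a,\eps>0$ satisfy $\eps^2(1+a^2)<1$, and put $B\coloneqq\sqrt{1-\eps^2}$. Define functions of $\vt\in\R$ by
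\begin{gather*}
\Delta\coloneqq\sqrt{1-\eps^2(1+a^2)\sin^2\vt},\qquad
\xi\coloneqq\frac{a\eps\sin\vt}{\Delta},\qquad
\eta\coloneqq\frac B\Delta,\qquad
\zeta\coloneqq\frac{\eps\cos\vt}{\Delta},\\
\nu'=\frac{aB}{\Delta(1-\eps^2\sin^2\vt)},\qquad
h'=\frac{\eps(1+a^2)\sin^2\vt}{\Delta},\qquad \nu(0)=h(0)=0,
\end{gather*}
and set $L\coloneqq\nu(2\pi)$ and $M\coloneqq h(2\pi)$.

Write the metric of $\Hy^2$ as $g_{\Hy^2}=d\hat r^2+\sinh^2\!\hat r\,d\theta^2$, and let $\alpha\coloneqq\cosh\hat r$. Let $\Omega\subset\Hy^2$ be an open set on which
\begin{equation}\label{Omega}
B\eps(1+a^2)<a\alpha<B/\eps .
\end{equation}
Then $w\coloneqq\alpha\xi+\eta$ and $R\coloneqq\sqrt{B^2-a^2\eps^2\alpha^2}$ are positive. Define $\Psi\colon\Omega\times\R\to\Hy^3$, $(\hat r,\theta,\vt)\mapsto(r,\theta,x)$, by
\begin{equation}\label{Psi}
\sinh r=\frac{\sinh\hat r}{w},\qquad x=\nu-\artanh\frac{\zeta}{\alpha+\xi w}.
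\end{equation}

\begin{theorem}[Lift with drift]\label{thmC}
The map $\Psi$ is a smooth local diffeomorphism. Suppose that $v\colon\Omega\to\C^2$ satisfies
\begin{equation}\label{ghat}
v^*\gamma_\eps=\hat g\coloneqq R^{-2}g_{\Hy^2}-a^2B^2R^{-4}\,d\alpha^2 .
\end{equation}
Then the map $\hat f\colon\Omega\times\R\to\C^2\times\C$ given by
\begin{equation}\label{lift}
\hat f\coloneqq\bigg(\frac{Rv}{w},\ \frac{a\alpha\cos\vt}{w}-h+\frac i\eps\Big(1-\frac Rw\sqrt{1-\eps^2|v|^2}\Big)\bigg)
\end{equation}
satisfies $\langle d\hat f,d\hat f\rangle=\Psi^*g_{\Hy^3}$. When $\vt$ increases by $2\pi$, the coordinate $x$ increases by $L$ and $\hat f$ is translated by $(0,0,-M)$.
\end{theorem}
\begin{proof}
See Section \ref{secC}.
\end{proof}

\begin{remark*}
As $\eps\to0$, \eqref{lift} tends to the warped product $(v,a\alpha e^{i\vt})$, which is periodic in $\vt$. For $\eps>0$ we have $M>0$, and yet \eqref{ghat} still imposes only three equations on the four components of $v$.
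\end{remark*}

\subsection{The proper immersion}

\begin{theorem}[Proper isometric immersion]\label{thmD}
There is a smooth proper isometric immersion $f\colon\Hy^3\to\R^6$. It can be chosen so that:
\begin{enumerate}[\upshape(i)]
\item $f$ intertwines a translation along a geodesic with a nonzero translation of $\R^6$;
\item the image of $f$ lies within any prescribed positive distance of a two-dimensional half-plane;
\item the second fundamental form and each of its covariant derivatives are bounded.
\end{enumerate}
\end{theorem}
\begin{proof}
See Section \ref{secD}.
\end{proof}

\begin{remark*}[Sharpness]
By \cite{Ca,DOV}, no isometric immersion of $\Hy^3$ into $\R^5$ has property (iii). Hence six is the least dimension in which $\Hy^3$ has a proper isometric immersion with bounded second fundamental form.
\end{remark*}

\section{Proof of Theorem \ref{thmA}}\label{secA}
\noindent
We prove a perturbation lemma, use it to connect $F_-$ to $F_+$ by a flat annulus, and then use it again to perturb that annulus.

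\subsection{A perturbation lemma}
Let $Z=\T\times[t_0,t_1]$. We write $C_0^\infty$ for the spaces of smooth maps, or of smooth symmetric two-tensors, on $Z$ that vanish to infinite order on $\partial Z$. Like the corresponding spaces $C^\infty$, they are tame Fr\'echet spaces \cite[Section II.1.3]{Ha}. By $\chi(t)$ we denote a smooth nondecreasing function that equals $0$ near $t_0$ and $1$ near $t_1$.

We use the Nash--Moser theorem in the following form \cite[Theorem III.1.1.3]{Ha}. \emph{Let $P$ be a smooth tame map between tame Fr\'echet spaces, defined near $z_0$. If its derivative has a smooth tame family of right inverses near $z_0$, then $P$ has a smooth tame right inverse near $P(z_0)$ that sends $P(z_0)$ to $z_0$.}

Indices $i,j$ take the values $s,t$. Let $U_i=\partial_iU$, and let $U_{ij}$ be the covariant derivative of $U_j$ along $\partial_i$ for the ambient metric. In both settings these vectors are periodic in $s$.

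\begin{definition*}
Suppose that $U$ is an immersion and that $U_s,U_t,U_{ss},U_{st},U_{tt}$ span $\C^2=\R^4$ at every point. These five vectors satisfy a linear relation, unique up to a factor,
\begin{equation}\label{relation}
Q^{ij}U_{ij}=b^jU_j,\qquad Q^{ij}=Q^{ji},
\end{equation}
which we normalize by taking the signed $4\times4$ minors as coefficients. We call $u$ \emph{admissible} if, in addition, $\det Q\neq0$ everywhere. We write $Q(k)=Q^{ij}k_{ij}$.
\end{definition*}

Admissibility is an open condition. It means that the components of the second fundamental form span a plane of quadratic forms whose annihilator $Q$ is nondegenerate. In particular, it is preserved by similarities and by changes of coordinates.

\begin{lemma}\label{NM}
Let $\mathcal X$ be a tame Fr\'echet space. Let $\lambda\in\R$, $u\in C^\infty(Z,\C^2)$, and a tensor $K\in C_0^\infty$ be smooth tame functions of $(z,\vs)\in\mathcal X\times\R$ near the origin. Suppose that, at the origin, $\lambda=0$, $K=0$, $u$ is admissible, and the function $Q(\partial_\vs K)$ neither changes sign nor vanishes identically. Then for $z$ near $0$ there are $\vs(z)\in\R$ and $V(z)\in C_0^\infty$, continuous in $z$ and zero at $z=0$, such that
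\[
\cG_\lambda(u+V)=\cG_\lambda(u)+K\qquad\text{at }(z,\vs(z)).
\]
\end{lemma}

\begin{proof}
The map $P(z,V,\vs)\coloneqq\cG_\lambda(u+V)-\cG_\lambda(u)-K$ is smooth tame with values in $C_0^\infty$. We apply the Nash--Moser theorem to $(z,V,\vs)\mapsto(z,P)$ and evaluate the right inverse at $(z,0)$. For this it is enough to solve
\begin{equation}\label{lin}
D\cG_\lambda(u+V)\,W=k+\dot\vs\,k_0,\qquad k_0\coloneqq-\partial_\vs P\in C_0^\infty,
\end{equation}
for $(W,\dot\vs)\in C_0^\infty\times\R$, linearly in $k\in C_0^\infty$ and with smooth tame dependence on all the variables. At the origin, $k_0=\partial_\vs K$.

Let $U$ and $Q$ now belong to $u+V$, and take inner products in the ambient metric. With $\omega_j\coloneqq\langle W,U_j\rangle$, the left-hand side of \eqref{lin} has the components
\[
\partial_i\omega_j+\partial_j\omega_i-2\langle W,U_{ij}\rangle .
\]
If $\omega$ is given, \eqref{lin} thus prescribes the products of $W$ with five spanning vectors. By \eqref{relation}, there is a solution $W$, necessarily unique, if and only if
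\[
2Q^{ij}\partial_i\omega_j-2b^j\omega_j=Q(k+\dot\vs k_0).
\]
As $\det Q\neq0$, we may take $X^i\coloneqq2Q^{ij}\omega_j$ as the unknowns. The equation becomes
\begin{equation}\label{scalar}
\partial_tX^t+c_tX^t+\partial_sX^s+c_sX^s=Q(k+\dot\vs k_0),
\end{equation}
where $c_s$ and $c_t$ are smooth functions of $\lambda$ and the third-order jet of $u+V$.

Let $e\coloneqq\exp\int_{t_0}^tc_t\,dt$. For any function $y$ on $\T$, equation \eqref{scalar} is solved by
\[
X^s=\chi'(t)\,y(s),\qquad
X^t=\frac1e\int_{t_0}^te\,\big(Q(k+\dot\vs k_0)-\chi'y'-c_s\chi'y\big)\,dt .
\]
The integrand vanishes to infinite order on $\partial Z$. Hence $X\in C_0^\infty$, provided that $X^t(s,t_1)=0$. This condition reads
\begin{equation}\label{ode}
e_1y'+e_2y=\int_{t_0}^{t_1}e\,Q(k+\dot\vs k_0)\,dt,\qquad
e_1\coloneqq\int_{t_0}^{t_1}e\chi'\,dt>0,\quad e_2\coloneqq\int_{t_0}^{t_1}e\,c_s\chi'\,dt .
\end{equation}
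Solve \eqref{ode} with $y(0)=0$. Then $y(2\pi)$ is an affine function of $\dot\vs$ whose slope is the integral of $Q(k_0)$ over $Z$ against a positive weight. This slope is nonzero at the origin by hypothesis, and hence nearby. Choose $\dot\vs$ so that $y(2\pi)=0$. Since \eqref{ode} has periodic coefficients, $y$ is then smooth and periodic.

We obtain $X$, $\omega$, and $W$ in $C_0^\infty$. They were produced by finitely many differentiations, integrations, and pointwise smooth operations, all of which are smooth tame.
\end{proof}

\subsection{Hopf models}
A \emph{Hopf curve} is a curve $\Gamma=(z_1,z_2)\colon\T\to S^3\subset\C^2$ whose vertical speed $b\coloneqq\langle\Gamma',i\Gamma\rangle$ and horizontal speed $c\coloneqq|z_1z_2'-z_2z_1'|$ are constant, with $c>0$. Its speed is $\ell\coloneqq\sqrt{b^2+c^2}$. The Hopf torus $\mathcal T(\sigma,y)\coloneqq e^{iy}\Gamma(\sigma)$ has the constant metric $(dy+b\,d\sigma)^2+c^2d\sigma^2$.

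Suppose that $\ell>\mu$. Let $\mathbf n\in\R^2$ be one of the two vectors that, in this metric, are orthogonal to $(1,0)$ and have length $\sqrt{\ell^2-\mu^2}$. We call
\[
F(s,t)\coloneqq\ell^{-1}e^{\mu t}\,\mathcal T\big((s,0)+t\mathbf n\big)
\]
a \emph{model} over $\Gamma$. It satisfies $|dF|^2=g_\mu$. It is also self-similar: for each $T$ there are $\sigma,y\in\R$ with
\begin{equation}\label{selfsim}
F(s,t+T)=e^{\mu T}e^{iy}F(s+\sigma,t).
\end{equation}

A \emph{product curve} $(c_1e^{im_1s},c_2e^{im_2s})$ in $S^3$, with $c_1c_2\neq0$ and $m_1\neq m_2$, is a Hopf curve. The two models over it are rotational immersions with weights $(m_1,m_2)$ and radii $\ell^{-1}e^{\mu t}(|c_1|,|c_2|)$, one for each sign in \eqref{phases}. In particular, $F_-$ and $F_+$ are models over product curves.

\begin{lemma}\label{hopf}
Every model $F$ is admissible. Moreover, there are $b_1,b_2\in\R$ such that, with $Y\coloneqq b_1iF+b_2F_s$, the function $Q(dt\,\langle Y,dF\rangle)$ has no zeros.
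\end{lemma}

\begin{proof}
Since $|F|^2=\ell^{-2}e^{2\mu t}$, the Hessian of $|F|^2/2$ for the metric $g_\mu$ is $\mu\ell^{-2}g_\mu$. The product of the second fundamental form with $F$ is therefore $(\mu\ell^{-2}-1)g_\mu$, a nonzero multiple of $g_\mu$.

Write $\mathcal T_\sigma=ib\mathcal T+c\mathcal H$, where $\mathcal H$ is a unit vector orthogonal to $\mathcal T$ and $i\mathcal T$. Then $i\mathcal H$ is normal to $F$, and $\langle\mathcal T_{yy},i\mathcal H\rangle=0$, $\langle\mathcal T_{y\sigma},i\mathcal H\rangle=c$. In the linear coordinates $(\sigma,y)=(s,0)+t\mathbf n$, the second fundamental form in the direction $i\mathcal H$ is thus a positive multiple of $A=2c\,dy\,d\sigma+A_0(\sigma)\,d\sigma^2$, for some function $A_0$.

The forms $g_\mu$, $A$, and $d\sigma^2$ are linearly independent at each point. So the second fundamental form spans a plane, and its annihilator satisfies $Q(d\sigma^2)\neq0$. As $Q$ is nonzero and has zero trace with respect to $g_\mu$, we have $\det Q<0$.

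Finally,
\[
\langle F_s,dF\rangle=e^{2\mu t}ds,\qquad \langle iF,dF\rangle=\ell^{-2}e^{2\mu t}(dy+b\,d\sigma).
\]
The form $dy+b\,d\sigma$ is dual to the vector $(0,1)$, so it does not vanish on $\mathbf n$. Hence $e^{-2\mu t}\langle Y,dF\rangle$ can be made equal to any constant one-form $\omega$. Choose $\omega$ so that $dt\,\omega-d\sigma^2$ is a multiple of $ds^2+dt^2$. Then $Q(dt\,\omega)=Q(d\sigma^2)\neq0$.
\end{proof}

\subsection{Joining the models}
Say that a model $F$ \emph{leads to} a model $F'$ if there is an admissible isometric immersion of $(\T\times\R,g_\mu)$ into $\C^2$ that equals $F$ for $t\leq0$ and equals $\Theta F'(s-\vs,t)$ for all large $t$, where $\Theta\in\cK$ and $\vs\in\R$. By \eqref{selfsim}, this relation is transitive.

\begin{lemma}\label{chain}
In a smooth family of models $F^\tau$, with $\tau$ in an open interval, each member leads to every other.
\end{lemma}

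\begin{proof}
Fix $\tau_0$ and take $b_1,b_2$ from Lemma \ref{hopf} for $F^{\tau_0}$. On $Z=\T\times[0,1]$, put
\[
u\coloneqq(1-\chi)F^\tau+\chi\,e^{ib_1\vs}F^{\tau'}(s+b_2\vs,t),\qquad K\coloneqq g_\mu-\cG_0(u),
\]
with $\lambda=0$ and $z=(\tau-\tau_0,\tau'-\tau_0)$. Then $K\in C_0^\infty$. At the origin, $u=F^{\tau_0}$ and $\partial_\vs u=\chi Y$. Since the variation $Y$ preserves the metric, $\partial_\vs K=-2\chi'\,dt\,\langle Y,dF^{\tau_0}\rangle$ there, and Lemma \ref{NM} applies.

For $\tau,\tau'$ near $\tau_0$, the map $u+V$ is isometric and admissible. It extends smoothly by $F^\tau$ for $t\leq0$ and by $e^{ib_1\vs}F^{\tau'}(s+b_2\vs,t)$ for $t\geq1$. So $F^\tau$ leads to $F^{\tau'}$. The lemma follows by compactness and transitivity.
\end{proof}

\begin{lemma}\label{leads}
In both cases {\upshape(a)} and {\upshape(b)}, $F_-$ leads to $F_+$.
\end{lemma}

\begin{proof}
We use three operations on models over product curves.

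First, we may vary $|c_1|$ and $|c_2|$, by Lemma \ref{chain}, as long as $\ell>\mu$. This is automatic if $\mu=0$ or if the weights are $(1,2)$. We may therefore assume that $|c_1|=|c_2|$ for both $F_-$ and $F_+$.

Second, conjugation of the first coordinate belongs to $\cK$. It turns a model with weights $(m_1,m_2)$ into one with weights $(-m_1,m_2)$, provided that $m_1+m_2\neq0$.

Third, suppose that $m_1+m_2=n_1+n_2$ and $(m_2-m_1)(n_1-n_2)>0$. Put $p=m_2-n_1$ and
\[
\Gamma^\tau(s)\coloneqq\frac1{\sqrt2}
\begin{pmatrix}1&0\\0&e^{ips}\end{pmatrix}
\begin{pmatrix}\cos\tau&\sin\tau\\-\sin\tau&\cos\tau\end{pmatrix}
\begin{pmatrix}e^{im_1s}\\e^{in_1s}\end{pmatrix}.
\]
For $\tau=0$ and $\tau=\pi/2$ these are product curves with weights $(m_1,m_2)$ and $(n_1,n_2)$. For all $\tau$,
\[
|z_1z_2'-z_2z_1'|\geq\tfrac12|n_1-m_1|-|p|\,|z_1z_2|\geq\tfrac12\big(|n_1-m_1|-|p|\big)>0,
\]
because $(n_1-m_1)^2-p^2=(m_2-m_1)(n_1-n_2)$. The mean of $|z_2|^2$ is $1/2$, so the mean vertical speed is $(m_1+n_1+p)/2=(m_1+m_2)/2$.

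Reparametrize $\Gamma^\tau$, fixing $s=0$, so that the horizontal speed is constant. Then multiply by $e^{i\varphi(s)}$, with $\varphi$ periodic and $\varphi(0)=0$, so that the vertical speed is constant. This leaves product curves unchanged and gives a smooth family of Hopf curves with $\ell>|b|=|m_1+m_2|/2$. By Lemma \ref{chain}, we can pass from the weights $(m_1,m_2)$ to $(n_1,n_2)$ whenever $|m_1+m_2|\geq2\mu$.

Denote the second operation by $\sim$ and the third by $\to$, and write $N=2l+3$. The chains
\begin{align*}
&\text{(a)}\quad(0,1)\to(2,-1)\to(-1,2)\sim(1,2)\to(2,1)\to(0,3),\\
&\text{(b)}\quad(1,2)\to(2,1)\to(-l,l+3)\sim(l,l+3)\to(l+3,l)\to(0,N)
\end{align*}
end at a model with the weights and radii of $F_+$. Such a model agrees with $F_+$ up to $\cK$.
\end{proof}

\subsection{End of the proof}
A rotation of the second component of $F_+$ amounts to a shift in $s$. Lemma \ref{leads} therefore gives an admissible isometric immersion $u_*$ that equals $F_-$ for $t\leq0$ and $\Theta F_+(s-s_*,t)$ for $t\geq T$, where $\Theta\in O(2)\times\{1\}$.

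Let $Z=\T\times[-1,T+1]$. Using fixed cutoff functions on $[-1,0]$ and $[T,T+1]$, modify $u_*$ to a map $u^0$ with $U^0=U_-$ near $t=-1$ and $U^0(s,t)=\Theta U_+(s-s_*,t)$ near $t=T+1$. Then $u^0-u_*$ is small, and $k\coloneqq g-\cG_\lambda(u^0)$ is a small element of $C_0^\infty$.

Choose $\chi$ with $\chi'$ supported in $(T,T+1)$. We apply Lemma \ref{NM} to $u^0$ and
\[
K\coloneqq k+G\big((ds+\vs\chi'\,dt)^2-ds^2\big),
\]
regarding the components of $z=(\lambda,u^0-u_*,G-e^{2\mu t},k)$ as independent variables. On the support of $\chi'$ we have $\partial_s\partial_tu_*=\mu\,\partial_su_*$, so that $Q^{ss}=Q^{tt}=0$ and $Q^{st}\neq0$. At the origin, $Q(\partial_\vs K)=2e^{2\mu t}\chi'Q^{st}$ thus satisfies the hypothesis of the lemma.

We obtain $V$ and $\vs$ such that $\cG_\lambda(u^0+V)=\Phi^*g$, where $\Phi(s,t)=(s+\vs\chi(t),t)$. The map $U\coloneqq(U^0+V)\circ\Phi^{-1}$ has the required properties, with total shift $s_*+\vs$. \qed

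\section{Proof of Theorem \ref{thmB}}\label{secB}
\noindent
We construct a smooth rotational disk with weights $(1,2)$ that is conical near its boundary, and then apply Theorem \ref{thmA}.

\subsection{The center}
The function $E$ is smooth and even, and $E=1+K_0\phi^2+O(\phi^4)$, where $K_0<0$ is the curvature at the origin. We take the radii
\[
\rho_1=\phi\cos\beta,\qquad\rho_2=\tfrac12\phi\sin\beta,
\]
with a function $\beta(\phi)$ to be chosen. Put $\dot\beta=\phi\beta'$. The quantity $D$ in \eqref{Ddef} equals $\mathcal D(\phi,\beta,\dot\beta)$, where $\mathcal D$ is smooth near $0\in\R^3$, even in $\phi$, and even in the pair $(\beta,\dot\beta)$. Up to terms of order four,
\begin{equation}\label{Dquad}
\mathcal D=-(\eps^2-K_0)\phi^2+\tfrac34\beta^2+\tfrac32\beta\dot\beta-\tfrac14\dot\beta^2 .
\end{equation}

Substitute $\beta_1\coloneqq b_1\phi+b_3\phi^3+b_5\phi^5$. The resulting $D$ is even in $\phi$. Its coefficient of $\phi^2$ is $2b_1^2-\eps^2+K_0$. For $n=3,5$, its coefficient of $\phi^{n+1}$ is $(n+3)b_1b_n$ plus a function of the earlier coefficients. We can therefore choose $b_1>0$, $b_3$, and $b_5$ so that $D=\phi^6+O(\phi^8)$.

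Then $\sqrt D$ is $\phi^3$ times a smooth even function. Moreover, $\rho_1/\phi$ and $\rho_2/\phi^2$ are smooth, even, and positive near $0$. By \eqref{phases}, $\varphi_1'$ and $\varphi_2'$ are smooth and odd. The rotational immersion is thus of the form $(A_1(\phi)\,\phi e^{i\theta},A_2(\phi)\,\phi^2e^{2i\theta})$ with $A_1,A_2$ smooth and even, so it is smooth at the origin.

\subsection{Passage to a cone}
Write $\dot\beta=\kappa\beta$. By evenness and \eqref{Dquad},
\[
\mathcal D(\phi,\beta,\kappa\beta)=\mathcal D(\phi,0,0)+\beta^2q(\phi,\beta,\kappa),\qquad q(0,0,\kappa)=\tfrac14(3+6\kappa-\kappa^2),
\]
with $q$ smooth. Fix $\beta_0>0$ so small that, for $\phi,\beta\in[0,\beta_0]$ and $\kappa\in[0,2]$, we have $q\geq1/2$ and $\beta^2q$ is nondecreasing in both $\beta$ and $\kappa$.

Let $\kappa_1\coloneqq\dot\beta_1/\beta_1=1+O(\phi^2)$, and let $\phi_1>0$ be small. We set $\beta=\beta_1$ on $[0,\phi_1]$ and continue $\beta$ by prescribing a smooth function $\kappa$. Take $\kappa_1\leq\kappa\leq2$ on $[\phi_1,2\phi_1]$. After that, take $\kappa=2$ up to the point $\phi_2$ at which $\beta=\beta_0/2$. Here $\beta\geq\beta_1(2\phi_1)(\phi/2\phi_1)^2$, so $\phi_2=O(\phi_1^{1/2})$. On $(0,\phi_2]$ we have $\kappa\geq\kappa_1$ and $\beta\geq\beta_1$. By monotonicity, $D>0$ there if $\phi_1$ is small.

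Next, keep $\kappa\in[0,2]$, with $\kappa=0$ for $\phi\geq2\phi_2$ and $\int_{\phi_2}^{2\phi_2}\kappa\,d\phi/\phi=\log2$. Then $\beta=\beta_0$ for $\phi\geq2\phi_2$. Put $\tau\coloneqq6\phi_2$. On $[\phi_2,\tau]$ we have $D\geq\beta_0^2/8-O(\tau^2)>0$.

We have obtained, for arbitrarily small $\tau$, a smooth rotational immersion $v_-$ of the disk $\phi\leq\tau$ with $\beta=\beta_0$ on $[\tau/e,\tau]$. The number $\beta_0$ does not depend on $\tau$.

\subsection{Change of weights}
On a small punctured disk, let $v_+$ be a rotational immersion of $\hat g$ with weights $(0,N)$ and radii $(\phi/N,\phi/N)$. It exists because $D\to1-2/N^2$ as $\phi\to0$.

Set $\phi=\tau e^t$, $\theta=s$, and $u_\pm=v_\pm/\tau$. In setting (S),
\[
\cG_{\tau\eps}(u_\pm)=e^{2t}\big(E(\tau e^t)\,dt^2+ds^2\big).
\]
Choose the signs in \eqref{phases} and the phases at $t=0$ to agree with those of $F_\pm$ in case (b). As $\tau\to0$, the metric then tends to $g_1$ and $u_\pm$ tends to $F_\pm$ on the relevant compact sets. For small $\tau$, Theorem \ref{thmA} joins $v_-$ smoothly to the image of $v_+$ under an element of $\cK$. The resulting map on the disk $\phi<\tau e^{T+2}$ has size $O(\tau)$ and proves the theorem. \qed

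\section{Proof of Theorem \ref{thmC}}\label{secC}
\noindent
Put
\[
p\coloneqq\frac a{\Delta^2},\qquad q\coloneqq\frac{B\eps(1+a^2)\sin\vt}{\Delta^2},\qquad J\coloneqq\alpha p+q .
\]
By \eqref{Omega}, $J>0$. The definitions give
\begin{equation}\label{ids}
\begin{gathered}
\xi'=p\zeta,\qquad\eta'=q\zeta,\qquad\eta^2+\zeta^2=1+\xi^2,\\
\nu'=\frac{p\eta}{1+\xi^2},\qquad h'=\frac{q\sin\vt}{\eta},\qquad a\alpha+\frac{qw}{\eta}=J .
\end{gathered}
\end{equation}
We show that both $\Psi$ and $\hat f$ induce the Riemannian metric
\[
g^\sharp\coloneqq w^{-2}\big(g_{\Hy^2}+J^2d\vt^2\big).
\]
This suffices, because the statement about $\vt\mapsto\vt+2\pi$ can be read off from the formulas.

\subsection{The hyperbolic side}
In $\R^3$ with signature $(-,+,+)$, let $X_0=(\cosh\nu,\sinh\nu,0)$, $X_1=(\sinh\nu,\cosh\nu,0)$, and $X_2=(0,0,1)$. With $n\coloneqq\sqrt{1+\xi^2}$, define
\[
X=nX_0+\xi X_2,\qquad
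Y=\frac{\xi\eta X_0-\zeta X_1}{n}+\eta X_2,\qquad
W=\frac{\xi\zeta X_0+\eta X_1}{n}+\zeta X_2 .
\]
By \eqref{ids}, this is an orthonormal frame in which $X$ is future timelike, and $X'=pW$. It follows that $Y'$ is orthogonal to $X$ and $Y$. Its last component is $\eta'=q\zeta$, and $\zeta$ has only isolated zeros, so $Y'=qW$.

The vector $P\coloneqq(\alpha X+Y,\ \sinh\hat r\,e^{i\theta})\in\R^3\times\C$ is future pointing and null, and
\[
\langle dP,dP\rangle=-d\alpha^2+J^2d\vt^2+|d(\sinh\hat r\,e^{i\theta})|^2=g_{\Hy^2}+J^2d\vt^2 .
\]
Because $P$ is null, the map $P/w$ induces $g^\sharp$. The third component of $P$ is $w$. Deleting the constant third component of $P/w$, we obtain a smooth map into the hyperboloid
\[
\Hy^3=\{(\cosh r\cosh x,\ \cosh r\sinh x,\ \sinh r\,e^{i\theta})\}.
\]
The coefficients of $X_0$ and $X_1$ in $\alpha X+Y$ are $(\alpha+\xi w)/n$ and $-\zeta/n$. Hence this map is given by \eqref{Psi}. So $\Psi$ is well defined and smooth, and $\Psi^*g_{\Hy^3}=g^\sharp$.

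\subsection{The Euclidean side}
Abbreviate $S=\sin\vt$, $C=\cos\vt$, $c=a\eps\alpha$, $\omega_1=a\,d\alpha$, and $\omega_2=J\,d\vt$. Up to an isometry of $\R^6$, we have $\hat f=(\mathbf u/w,H)$, where
\[
\mathbf u\coloneqq R\,\big(v,\ \eps^{-1}\sqrt{1-\eps^2|v|^2}\,\big)\in\R^5,\qquad H\coloneqq\frac{a\alpha C}{w}-h .
\]
Then $|\mathbf u|^2=(B^2-c^2)/\eps^2$ and $d|\mathbf u|^2=-2c\,\omega_1/\eps$. By \eqref{ghat},
\[
|d\mathbf u|^2=R^2\hat g+\eps^{-2}(dR)^2=g_{\Hy^2}-\omega_1^2 .
\]
From \eqref{ids},
\[
w=\frac{B+cS}{\Delta},\qquad dw=\frac\eps\Delta(S\omega_1+C\omega_2),\qquad
\partial_\vt H=-\frac{J(wS+a\alpha\zeta C)}{w^2}.
\]
Since $wS+a\alpha\zeta C=(BS+c)/\Delta$ and $\partial_\alpha H=aC\eta/w^2$, it follows that
\[
dH=\frac{BC\,\omega_1-(BS+c)\,\omega_2}{w^2\Delta}.
\]
Insert these expressions into
\[
|d\hat f|^2=\frac{|d\mathbf u|^2}{w^2}-\frac{d|\mathbf u|^2\,dw}{w^3}+\frac{|\mathbf u|^2\,dw^2}{w^4}+dH^2 .
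\]
The result is
\begin{align*}
w^4\Delta^2\big(|d\hat f|^2-w^{-2}g_{\Hy^2}\big)
={}&-(B+cS)^2\omega_1^2+2c(B+cS)\,\omega_1(S\omega_1+C\omega_2)\\
&+(B^2-c^2)(S\omega_1+C\omega_2)^2+\big(BC\,\omega_1-(BS+c)\,\omega_2\big)^2 .
\end{align*}
On the right, the coefficients of $\omega_1^2$ and $\omega_1\omega_2$ vanish, and that of $\omega_2^2$ is $(B+cS)^2=w^2\Delta^2$. Thus $|d\hat f|^2=g^\sharp$. \qed

\section{Proof of Theorem \ref{thmD}}\label{secD}
\noindent
Let $N$ be a large odd integer and put $\delta\coloneqq1/N$. We cover $\Hy^3$ by cylindrical shells. On each shell we lift a surface along which the winding in $\theta$ is tripled. Where two shells meet, we triple the winding in $x$.

\subsection{Parameters}
For $j\geq0$, put $N_j\coloneqq3^jN$ and define $\hat r_j,r_j>0$ by
\[
\sinh\hat r_j=3^j,\qquad\cosh r_j=2\cdot3^j .
\]
Then $0.8<\hat r_0<r_0<\hat r_1<r_1<\cdots$, and consecutive radii differ by more than $0.4$. Let $I_0\coloneqq[0,r_0+0.2)$ and $I_j\coloneqq(r_{j-1}-0.2,r_j+0.2)$ for $j\geq1$. Let $\Omega_j\coloneqq\{\hat r\in I_j\}\subset\Hy^2$.

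The periods $L$ and $M$ are smooth functions of $(a,\eps)$ near the origin, with
\[
L=2\pi a\big(1+O(\eps^2)\big),\qquad M=\pi\eps\big(1+O(a^2+\eps^2)\big).
\]
By the inverse function theorem, for large $N$ there are $a_j,\eps_j>0$ whose periods are
\begin{equation}\label{periods}
L_j=\pi\delta\,3^{-j},\qquad M_j=\delta L_j,
\end{equation}
and
\[
a_j=\tfrac12\delta\,3^{-j}\big(1+O(\delta^2)\big),\qquad\eps_j=\delta^23^{-j}\big(1+O(\delta^2)\big).
\]

We use Theorem \ref{thmC} on $\Omega_j$ with $(a,\eps)=(a_j,\eps_j)$. From now on, $O(\delta^k)$ denotes a function each of whose derivatives in $(\hat r,\vt)$, including the function itself, is bounded by a constant times $\delta^k$. The constants do not depend on $j$ or $N$.

On $I_j$, the function $a\alpha$ is comparable to $\delta$ and is $O(\delta)$, while $\eps=O(\delta^2)$ and $\eps/a=O(\delta)$. So \eqref{Omega} holds for large $N$, and
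\begin{equation}\label{wR}
\frac{w-1}{\eps}=a\alpha\sin\vt+O(\delta^2),\qquad\frac{R-1}{\eps}=O(\delta^2).
\end{equation}
The metric \eqref{ghat} is $\hat g=E\,d\hat r^2+G\,d\theta^2$ with $E=1+O(\delta^2)$ and $G=R^{-2}\sinh^2\hat r$. From \eqref{Psi},
\begin{equation}\label{coords}
r=\hat r+O(\delta^3),\qquad2\pi x/L_j=\vt+O(\delta).
\end{equation}
Thus $(\hat r,\vt)\mapsto(r,2\pi x/L_j)$ is uniformly close to the identity on a convex strip. (For $j=0$, extend it to negative $\hat r$, where $r$ is odd and $x$ is even.) For large $N$, the map $\Psi$ is therefore a diffeomorphism of $\Omega_j\times\R$ onto an open set that contains the shell
\[
\Sigma_0\coloneqq\{r\leq r_0+0.1\},\qquad\Sigma_j\coloneqq\{r_{j-1}-0.1\leq r\leq r_j+0.1\}\quad(j\geq1).
\]
Its inverse obeys estimates of the same form as \eqref{coords}.

\subsection{Tripling the winding in $\theta$}
For $m\in\{N_j,N_{j+1}\}$, let $v^m$ be a rotational immersion of $\hat g$ into $\gamma_\eps$ with weights $(0,m)$ and radii $(\delta,\sqrt G/m)$, defined for $\hat r\in I_j$ with $\hat r\geq1/2$. Here $D=1+O(\delta^2)$, so we may take
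\begin{equation}\label{vm}
v^m=\Big(\delta e^{i\varphi(\hat r)},\ \frac{\sinh\hat r}{mR}\,e^{im\theta}\Big),\qquad\delta\varphi'=1+O(\delta^2),\qquad\varphi(\hat r_j)=0 .
\end{equation}

Substitute $\hat r=\hat r_j+\delta t$ and $\theta=s/N_j$, and put $u_-=v^{N_j}/\delta$ and $u_+=v^{N_{j+1}}/\delta$. In setting (S),
\[
\cG_{\delta\eps}(u_\pm)=E\,dt^2+9^{-j}G\,ds^2 .
\]
As $N\to\infty$, these data converge to those of case (a), uniformly in $j$. For large $N$, Theorem \ref{thmA} thus gives a smooth solution $v_j$ of \eqref{ghat} that equals $v^{N_j}$ for $\hat r\leq\hat r_j-\delta$ and equals $v^{N_{j+1}}$, up to $\cK$, for $\hat r\geq\hat r_j+(T+1)\delta$.

For $j=0$, we still have to extend $v_0$ over $\hat r\leq1/2$. On $\Omega_0$ the metric $\hat g$ is close to $g_{\Hy^2}$, so its curvature is negative. Apply Theorem \ref{thmB}, with $\phi=\sqrt G$, on a disk in $\{\hat r<1/4\}$ so small that $|v|\leq\delta$. Continue the resulting map as a rotational immersion with weights $(0,N)$. For the first radius, interpolate between $\sqrt G/N$ and $\delta$ by a fixed cutoff function on $[1/4,1/2]$; then again $D=1+O(\delta^2)>0$. After applying an element of $\cK$, the continuation equals $v^N$ for $\hat r\geq1/2$.

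Each $v_j$ is now defined on all of $\Omega_j$, and $|v_j|\leq C_0\delta$ with $C_0$ independent of $j$ and $N$. Let $\hat f_j$ be its lift \eqref{lift}. Then
\[
f_j\coloneqq\hat f_j\circ\Psi^{-1}\colon\Sigma_j\to\C^3
\]
is an isometric immersion, and
\begin{equation}\label{equiv}
f_j(r,\theta,x+L_j)=f_j(r,\theta,x)-(0,0,\delta L_j).
\end{equation}

\subsection{Tripling the winding in $x$}
Let $k\in\{j,j+1\}$ and $m=N_{j+1}$. Near $r=r_j$, the surface $v_k$ has the form \eqref{vm}, up to $\cK$, for both values of $k$. The lift commutes with $\cK$. Using \eqref{Psi}, we can therefore write, up to $\cK$,
\begin{equation}\label{split}
f_k=\Big(z_k(r,x),\ \frac{\sinh r}{m}\,e^{im\theta},\ Z_k(r,x)\Big).
\end{equation}
A map of this form solves \eqref{iso} if and only if
\begin{equation}\label{block}
|dz_k|^2+|dZ_k|^2=\big(1-m^{-2}\cosh^2\!r\big)\,dr^2+\cosh^2\!r\,dx^2 .
\end{equation}
By \eqref{lift}, \eqref{wR}, and \eqref{vm},
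\begin{equation}\label{zZ}
z_k=\delta e^{i\varphi(\hat r)}\big(1+O(\delta^3)\big),\qquad
Z_k=a_k\alpha\,e^{i\vt}-\frac{M_k}{2\pi}\,\vt+O(\delta^2).
\end{equation}
After a rotation of the first factor, we may assume that $\varphi(r_j)=0$.

Substitute $r=r_j+\delta t$ and $x=L_js/(2\pi)$, and put
\[
U_-\coloneqq\delta^{-1}(z_j,Z_j),\qquad U_+\coloneqq\delta^{-1}(z_{j+1},Z_{j+1}+i\delta^2).
\]
Since $L_j=3L_{j+1}$, \eqref{equiv} shows that both maps belong to setting (D) with the same parameter $\lambda=-L_j/(2\pi)$. By \eqref{block}, both induce the metric
\[
\big(1-m^{-2}\cosh^2\!r\big)\,dt^2+\frac{\cosh^2r}{\cosh^2r_j}\,ds^2 .
\]

Let $N\to\infty$ with $t$ in a bounded interval. This metric tends to $g_0$, and $\lambda\to0$. By \eqref{coords}, we have $\varphi(\hat r)\to t$. Moreover, $(a_k\alpha/\delta,\vt)$ tends to $(1,s)$ for $k=j$ and to $(\frac13,3s)$ for $k=j+1$. Hence \eqref{zZ} shows that $u_\pm\to F_\pm$ in case (a). All these limits hold with all derivatives, uniformly in $j$.

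For large $N$, Theorem \ref{thmA} therefore gives a solution $\delta U$ of \eqref{block} on the layer $r_j-\delta\leq r\leq r_j+(T+1)\delta$. Insert it in place of $(z_k,Z_k)$ in \eqref{split}. The result is a solution of \eqref{iso} on the layer that satisfies \eqref{equiv} and joins $f_j$ smoothly to
\[
\Theta f_{j+1}(r,\theta,x-x')+(0,0,i\delta^2),
\]
for some $\Theta\in\cK$ and $x'\in\R$.

The action of $\cK$, translations in $x$, and translations of the last factor of $\C^3$ commute with each other and preserve \eqref{iso} and \eqref{equiv}. We can thus attach the shells one after another. This produces a smooth isometric immersion $f\colon\Hy^3\to\C^3$ that, on the part of $\Sigma_j$ between the layers, has the form
\begin{equation}\label{final}
f=\Theta_jf_j(r,\theta,x-x_j)+(0,0,ij\delta^2),\qquad\Theta_j\in\cK,\quad x_j\in\R .
\end{equation}

\subsection{Properness and bounds}
Write $f=(f^1,f^2,f^3)$. As $L_0=3^jL_j$, \eqref{equiv} gives
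\[
f(r,\theta,x+L_0)=f(r,\theta,x)-(0,0,\delta L_0)
\]
on all of $\Hy^3$. This is (i).

By \eqref{lift}, \eqref{wR}, \eqref{final}, and the continuity in Theorem \ref{thmA}, there is a constant $C_1$, independent of $j$ and $N$, such that
\begin{equation}\label{size}
|f^1|+|f^2|+\big|\im f^3-j\delta^2\big|\leq C_1\delta\qquad\text{on }\Sigma_j .
\end{equation}
The image therefore lies within $C_1\delta$ of the half-plane $\{(0,0,Z):\im Z\geq0\}$. Fixing $N$ large enough, we obtain (ii).

By \eqref{size}, $\im f^3\to\infty$ as $r\to\infty$, uniformly in $\theta$ and $x$. The function $\re f^3+\delta x$ is continuous and periodic in $x$, so it is bounded wherever $r$ is bounded. Hence a bound on $|f|$ implies first a bound on $r$ and then a bound on $|x|$. This proves that $f$ is proper.

It remains to prove (iii). With $N$ fixed, the data to which we applied case (a) of Theorem \ref{thmA} form a bounded, hence relatively compact, subset of $C^\infty$. If $N$ was chosen large enough, its closure lies in the neighborhood where the theorem applies. By continuity, the solutions $u$ are bounded in $C^\infty$ as well.

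Together with \eqref{lift} and \eqref{wR}--\eqref{vm}, this shows that on $\Sigma_j$, $j\geq1$, every derivative of $f$ of positive order in the coordinates $(r,3^j\theta,3^jx)$ is bounded independently of $j$. In these coordinates the metric \eqref{iso} and its inverse are also bounded, with all derivatives, independently of $j$. So the second fundamental form and its covariant derivatives are bounded on $\bigcup_{j\geq1}\Sigma_j$. On $\Sigma_0$ they are bounded by (i) and compactness. \qed

\end{document}
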